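\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nklt}{Nklt}

\title[Bicanonical maps of threefolds of large volume]{A short proof that the bicanonical map of a threefold of large volume is not a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Liu proved that the bicanonical image of a smooth projective $3$-fold of general type has dimension at least $2$ once the canonical volume exceeds $12^6$. We give a short proof from the existence of minimal models, Kawamata--Viehweg vanishing and classical surface theory. It also lowers the bound to $48^3=12^6/27$.
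\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pluricanonical maps $\Phi_{|mK_X|}$ of a variety $X$ of general type with large canonical volume are expected to be as good as those of varieties of one dimension less. For birationality, this is a theorem of Chen and Liu \cite{CL}.

Every surface of general type carries two independent bicanonical forms. For a $3$-fold $X$ of large volume one therefore expects that
\[
d_2(X):=\dim\overline{\Phi_{|2K_X|}(X)}\geq 2.
\]
Todorov \cite{Tod} obtained $h^0(X,2K_X)>0$ for $\Vol(X)>2304^3$, and Di Biagio \cite{DB} for $\Vol(X)>879^3$. Chen, Jiang, and Yan \cite{CJY} proved that $d_2(X)\geq2$ under the different hypothesis $p_g(X)>201$. The expectation itself was confirmed by Jiang and Liu \cite[Theorem~1.1]{JL}, for $\Vol(X)>12^6=144^3$.

The purpose of this paper is to give a simpler proof of their theorem. A better constant comes out of the argument.

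\begin{theorem}\label{main}
Every smooth projective $3$-fold $X$ of general type with $\Vol(X)>48^3$ satisfies $d_2(X)\geq 2$. In particular, this holds when $\Vol(X)>12^6$.
\end{theorem}

Here is how the two proofs compare. Both begin with a $\bQ$-divisor $\Delta$ that is equivalent to a small multiple of $K_X$ and very singular at a general point. In \cite{JL}, the non-klt centers are put in bounded families and cut down until they are points, curves of genus $2$, or the fibers of a fibration. The curves are then treated by the inversion of adjunction of Fujino and Hashizume \cite{FH}. The fibrations are treated using relative minimal models, results of \cite{CCJ} including Koll\'ar's bound for global log canonical thresholds, and a Reider-type theorem.

We need none of these steps. We take a component of the non-klt locus of $\Delta$ through the chosen point and lift sections from it directly.
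\begin{itemize}
\item If it is a point, then $|2K_X|$ separates tangent vectors there.
\item If it is a curve of any genus $g\geq2$, then the sections to be lifted are those of a line bundle on its normalization. Vanishing forces this line bundle to have degree at least $2g-1$, whatever the singularities at special points of the curve (Theorem~\ref{curve}).
\item If it is a surface $S$, then we lift from $S$ twice, producing sections that vanish along $S$ to order $0$ and to order $1$. One surface suffices, so no fibration has to be constructed (Theorem~\ref{divisor}).
\end{itemize}

Several ingredients come from earlier work. The division of the surface case according to the volume of $S$ goes back to \cite{Tod} and is also made in \cite{JL}. So does the idea of making a multiplier ideal trivial when that volume is small. From \cite{JL} we take the count of sections vanishing along $S$, and the device of adding one boundary to another to obtain sections that vanish on a given curve. The proof of Theorem~\ref{curve} is an instance of the Kawamata--Shokurov method. Further credits are given where they apply. No result of \cite{JL} is assumed.

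\section{Preliminaries}

All varieties are irreducible and defined over $\mathbb C$. Our general references are \cite{KM,Laz}.

\subsection{Conventions}
A \emph{divisor} has integer coefficients. For $\bQ$-divisors, $D\geq_\bQ D'$ means that $D-D'$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor. A \emph{minimal} $3$-fold is a $\bQ$-factorial terminal projective $3$-fold $X$ with $K_X$ nef. It has finitely many singular points. Every $3$-fold of general type has a minimal model $X$ by \cite{Mori}, and its canonical volume is $K_X^3$.

\subsection{Multiplier ideals and vanishing}
Let $Y$ be a smooth projective variety of dimension $n$, and let $\Delta\geq0$ be a $\bQ$-divisor with log resolution $\mu\colon W\to Y$. We write
\[
\JJ(\Delta)=\mu_*\OO_W(K_{W/Y}-\lfloor\mu^*\Delta\rfloor),
\]
and we denote the zero set of this ideal by $\Nklt(\Delta)$. The next two statements are standard.

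\begin{lemma}[{\cite[1.1.31, 9.3.2, 9.5.13]{Laz}}]\label{mult}
Let $x\in Y$ be a point.
\begin{enumerate}
\item If $M$ is a nef $\bQ$-divisor and $M^n>a^n$ with $a>0$, then there is an effective $\Delta\sim_\bQ M$ with $\mult_x\Delta>a$.
\item If $\mult_x\Delta\geq n+1$, then $\JJ(\Delta)\subset\mathfrak m_x^2$.
\item If $\mult_x\Delta<1$, then $(Y,\Delta)$ is klt near $x$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{Kawamata--Viehweg, Nadel; \cite[\S\S9.1, 9.4]{Laz}}]\label{KV}
Let $W$ be a smooth projective variety, $N$ a divisor, and $\Theta\geq0$ a $\bQ$-divisor with $N-\Theta$ nef and big. Then $\OO_W(K_W+N)\otimes\JJ(\Theta)$ has no higher cohomology, and it has no higher direct images under any birational morphism onto a projective variety. If $\Theta$ has simple normal crossing support, then this sheaf is $\OO_W(K_W+N-\lfloor\Theta\rfloor)$.
\end{theorem}

\subsection{Subvarieties through a very general point}
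A point of $Y$ is \emph{very general} if it avoids a suitable countable union of proper closed subsets. In the following well-known lemma this union depends only on $Y$.

\begin{lemma}\label{general}
Let $Y$ be a smooth projective variety of general type. Let $Z\subset Y$ be a subvariety of positive dimension through a very general point, and let $\nu\colon T\to Z$ be a resolution.
\begin{enumerate}
\item We have $|K_T-\nu^*K_Y|\neq\emptyset$, and $T$ is of general type.
\item If $Z$ is a divisor, then $|\nu^*Z|\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither assertion depends on the choice of resolution.

(1) The Hilbert scheme of $Y$ has countably many components. By resolving generic fibers and Noetherian induction, we find countably many smooth projective families $V\to U$ over smooth bases, with morphisms $\phi\colon V\to Y$, such that each subvariety of $Y$ is resolved by some fiber. Say $T=V_u$. A very general point is a regular value of every $\phi$, so $\phi$ is a submersion at a general point of $T$.

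Choose a general subspace of dimension $\dim Y-\dim Z$ in the tangent space of $U$ at $u$. Its preimage in $\mathcal T_V|_T$ is a subbundle of rank $\dim Y$ and determinant $\OO_T(-K_T)$. The map $d\phi$ from this subbundle to $\nu^*\mathcal T_Y$ is generically an isomorphism, so its determinant is a nonzero section of $K_T-\nu^*K_Y$. Finally, write $K_Y\sim_\bQ A+B$ with $A$ ample and $B\geq0$. Since $Z\not\subset\Supp B$, the divisor $\nu^*K_Y$ is big, and hence so is $K_T$.

(2) A prime divisor $Z$ with $H^0(Z,\OO_Z(Z))=0$ is an isolated point of the Hilbert scheme. There are only countably many of these.
\end{proof}

\subsection{Tankeev's principle}
We use it in the following form (compare \cite[Lemma~2.11]{JL}).

\begin{lemma}\label{tankeev}
Let $D$ be a divisor on a smooth projective variety $Y$, and let $Z\subset Y$ be a subvariety. Suppose that two sections of $D$ are linearly independent on $Z$, and that some nonzero section of $D$ vanishes on $Z$. Then $\dim\overline{\Phi_{|D|}(Y)}\geq2$.
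\end{lemma}

\begin{proof}
The image of $Z$ has positive dimension. It lies in a hyperplane that does not contain the irreducible variety $\overline{\Phi_{|D|}(Y)}$.
\end{proof}

\section{Multiplicities on minimal surfaces of general type}

The elementary estimate in this section takes the place of Koll\'ar's bound for global log canonical thresholds \cite[Appendix]{CCJ}. The facts about surfaces that we use are in \cite[Chapter~VII]{BHPV}.

\begin{proposition}\label{42}
Let $F$ be a minimal surface of general type with $K_F^2\leq15$. Then
\[
\mult_pD\leq42\,K_F\cdot D
\]
for every point $p\in F$ and every effective $\bQ$-divisor $D$ numerically proportional to $K_F$.
\end{proposition}

\begin{proof}
Noether's inequality gives $p_g\leq9$, so Noether's formula gives
\[
h^{1,1}(F)=10+10p_g-8q-K_F^2<100.
\]
The curves orthogonal to $K_F$ are the $(-2)$-curves $C_1,\dots,C_r$. They form ADE configurations, and $r\leq h^{1,1}(F)$. The diagonal entries of the inverse Cartan matrix are at most $k$ for $A_k$ and $D_k$, and at most $30$ for $E_6$, $E_7$, $E_8$. Hence the Cauchy--Schwarz inequality gives
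\begin{equation}\label{CS}
z_i^2\leq100\,(-Z^2)\qquad\text{for every }Z=\sum z_iC_i.
\end{equation}

Let $\Gamma$ be an irreducible curve with $e:=K_F\cdot\Gamma\geq1$, and put $m=\mult_p\Gamma$. Let $Z$ be the $\bQ$-linear combination of the $C_i$ for which $\Gamma^*:=\Gamma+Z$ is orthogonal to every $C_i$. The Hodge index theorem and the genus formula give
\[
\Gamma^2-Z^2=(\Gamma^*)^2\leq e^2,\qquad m(m-1)\leq2p_a(\Gamma)=\Gamma^2+e+2.
\]
Adding them, we get $m(m-1)-Z^2\leq e^2+e+2\leq4e^2$. Thus $m\leq2e$, and the coefficients of $Z$ are at most $20e$ by \eqref{CS}. At most two of the smooth curves $C_i$ pass through $p$, so $\mult_p\Gamma^*\leq42e$.

Now let $\Gamma$ run over the components of $D$ other than the $C_i$, with coefficients $d_\Gamma$. The difference $D-\sum d_\Gamma\Gamma^*$ is supported on the $C_i$ and orthogonal to them, so it is zero. Summing the bounds for the $\Gamma^*$ proves the proposition.
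\end{proof}

\section{Lifting sections from a curve}

In this section $Y$ is a smooth projective variety of dimension $n\geq2$, and $N$ is a divisor on $Y$ with a decomposition into $\bQ$-divisors
\begin{equation}\label{setup}
N\sim_\bQ A+B+\Delta,\qquad A\text{ ample},\quad B\geq0,\quad\Delta\geq0\text{ nef}.
\end{equation}
The next theorem makes no log canonicity assumption. For a related analytic extension theorem from maximal centers of lc pairs, see \cite{Kim}.

\begin{theorem}\label{curve}
Let $C\not\subset\Supp B$ be a curve of geometric genus $g\geq2$ which is an irreducible component of $\Nklt(\Delta)$. Then $\OO_Y(K_Y+N)\otimes\JJ(B)$ has two global sections that are linearly independent on $C$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We single out a divisor over $C$ by the usual perturbation.

Let $\mu\colon W\to Y$ be a log resolution of $B+\Delta$. Let $E_i$ be the exceptional divisors together with the strict transforms of the components of $B+\Delta$. Write
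\[
K_{W/Y}=\sum k_iE_i,\qquad\mu^*\Delta=\sum d_iE_i,\qquad I=\{i\mid C\subset\mu(E_i)\}.
\]
By the hypothesis on $C$, some $i\in I$ has $d_i\geq k_i+1$, and every such $i$ has $\mu(E_i)=C$. No $E_i$ with $i\in I$ occurs in $\mu^*B$.

Choose rational numbers $0<p_i<1$ such that $\mu^*A-\sum p_iE_i$ is ample, and so small that $d_i+p_i<k_i+1$ whenever $d_i<k_i+1$. Let $c$ be the least number such that $cd_i+p_i=k_i+1$ for some $i\in I$. Then $0<c<1$. The conditions on the $p_i$ are open, so we may assume that equality holds for only one $i\in I$. Call the corresponding divisor $E$. It satisfies $\mu(E)=C$. Put
\begin{gather*}
\Theta=\mu^*(B+c\Delta)+\sum p_iE_i,\qquad G=K_{W/Y}-\lfloor\Theta\rfloor+E,\\
P=\mu^*(K_Y+N)+G=K_W+E+\mu^*N-\lfloor\Theta\rfloor.
\end{gather*}
By construction:
\begin{itemize}
\item[(a)] $\mu^*N-\Theta\sim_\bQ(\mu^*A-\sum p_iE_i)+(1-c)\mu^*\Delta$ is ample;
\item[(b)] $E$ occurs neither in $G$ nor in the fractional part $\{\Theta\}$;
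\item[(c)] $G\leq K_{W/Y}-\lfloor\mu^*B\rfloor$, and $G\geq0$ over a neighborhood of the generic point of $C$.
\end{itemize}
By (a) and Theorem~\ref{KV},
\begin{equation}\label{van}
H^1(W,P-E)=0\qquad\text{and}\qquad R^1\mu_*\OO_W(P-E)=0.
\end{equation}
So every section of $P|_E$ extends to $W$. By (c), a section of $P$ defines a section of $\OO_Y(K_Y+N)\otimes\JJ(B)$. By (b), the former vanishes on $E$ if and only if the latter vanishes on $C$. It is therefore enough to prove that $h^0(E,P|_E)\geq2$.

\medskip
{\bf Step 2.} We count these sections on the normalization $\widetilde C$ of $C$.

Let $h\colon E\to\widetilde C$ be the induced morphism, and consider the torsion-free sheaf $\FF=h_*\OO_E(P)$. Its rank is computed as in the proof of the connectedness lemma \cite[Theorem~5.48]{KM}. The map $\mu_*\OO_W(P)\to\mu_*\OO_E(P)$ is onto by \eqref{van}. At the generic point of $C$, its source is $\OO_Y(K_Y+N)$ by (c), and a generator has nonzero image by (b). Hence $\FF$ is a line bundle.

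Let $\alpha$ be any line bundle of degree $\geq0$ on $\widetilde C$. By (a), $P|_E+h^*\alpha-K_E-\{\Theta\}|_E$ is ample. By (b), $\{\Theta\}|_E$ has simple normal crossing support and coefficients in $[0,1)$. Thus $H^1(E,P|_E+h^*\alpha)=0$, and the Leray spectral sequence gives
\[
H^1(\widetilde C,\FF\otimes\alpha)=0.
\]
This vanishing fails for $\alpha=\omega_{\widetilde C}\otimes\FF^{-1}$, so that line bundle has negative degree. Therefore $\deg\FF\geq2g-1$, and $h^0(E,P|_E)=h^0(\widetilde C,\FF)\geq g\geq2$.
\end{proof}

We will apply the following consequence both to surfaces and to $3$-folds.

\begin{corollary}\label{point}
In the situation \eqref{setup}, let $Y$ be of general type and let $x\notin\Supp B$ be a very general point. Suppose that $\mult_x\Delta\geq n+1$ and that $\Nklt(\Delta)$ has dimension at most $1$ at $x$. Then one of the following holds:
\begin{enumerate}
\item $\Phi_{|K_Y+N|}$ is generically finite;
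\item two global sections of $\OO_Y(K_Y+N)\otimes\JJ(B)$ are linearly independent on some curve $C\subset\Nklt(\Delta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Near $x$ we have $\JJ(B+\Delta)=\JJ(\Delta)\subset\mathfrak m_x^2$ by Lemma~\ref{mult}(2). Suppose that $x$ is isolated in $\Nklt(\Delta)$. Then the stalk of $\OO_Y/\JJ(B+\Delta)$ at $x$ is a direct summand of this sheaf, and it maps onto $\OO_Y/\mathfrak m_x^2$. By Theorem~\ref{KV}, $|K_Y+N|$ separates $1$-jets at $x$, which gives (1).

Otherwise some component of $\Nklt(\Delta)$ through $x$ is a curve. Its geometric genus is at least $2$ by Lemma~\ref{general}, and Theorem~\ref{curve} gives (2).
\end{proof}

\section{Lifting sections from a surface}

In this section we treat non-klt centers of codimension $1$ (Theorem~\ref{divisor}). We first produce sections on the surface and then lift them.

\subsection{Adjoint systems close to the bicanonical system}
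Case (1) of the next lemma is a slightly weaker variant of \cite[Lemma~4.3]{CJY}. Here it follows from Corollary~\ref{point}.

\begin{lemma}\label{surface}
Let $T$ be a smooth projective surface of general type with minimal model $\sigma\colon T\to F$. Let $N$ be a divisor on $T$ and $0<\epsilon<1$ a rational number such that
\[
|K_T-N|\neq\emptyset\qquad\text{and}\qquad N\geq_\bQ(1-\epsilon)\sigma^*K_F.
\]
Then $h^0(T,K_T+N)\geq2$ in each of the following cases:
\begin{enumerate}
\item $(1-\epsilon)^2K_F^2>9$;
\item $K_F^2\leq15$ and $\epsilon<1/630$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pick a rational number $0<t<1-\epsilon$ with $t^2K_F^2>9$. Then $N-t\sigma^*K_F$ is big, so it is $\bQ$-linearly equivalent to $A+B$ with $A$ ample and $B\geq0$. For a very general $x\notin\Supp B$, Lemma~\ref{mult}(1) gives an effective $\Delta\sim_\bQ t\sigma^*K_F$ with $\mult_x\Delta>3$. Both alternatives of Corollary~\ref{point} yield two independent sections.

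(2) Take $Q\in|K_T-N|$ and an effective $Q'\sim_\bQ N-(1-\epsilon)\sigma^*K_F$. Then $Q+Q'\sim_\bQ K_{T/F}+\epsilon\sigma^*K_F$. So $D:=\sigma_*(Q+Q')\sim_\bQ\epsilon K_F$ is effective, and
\[
Q+Q'=K_{T/F}+\sigma^*D,
\]
because the difference of the two sides is exceptional and numerically trivial. By Proposition~\ref{42}, $D$ has multiplicity at most $42\cdot15\,\epsilon<1$ at every point. Hence $(F,D)$ is klt, and $\lfloor\sigma^*D\rfloor\leq K_{T/F}$. As $Q$ is integral, it follows that $Q\leq2K_{T/F}$. Therefore
\[
h^0(T,K_T+N)=h^0(T,2K_T-Q)\geq h^0(F,2K_F)=K_F^2+\chi(\OO_F)\geq2.\qedhere
\]
\end{proof}

\subsection{Lifting twice from one surface}

\begin{theorem}\label{divisor}
Let $X$ be a minimal $3$-fold with $K_X^3>90000$, let $\pi\colon Y\to X$ be a resolution, and put $L=\pi^*K_X$. Let $S$ be a prime divisor that passes through a very general point of $Y$ and is not $\pi$-exceptional. If $L\geq_\bQ12S$, then $d_2(Y)\geq2$.
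\end{theorem}

\begin{proof}
Write $K_Y=L+R$, where $R\geq0$ is $\pi$-exceptional. Let $\nu\colon T\to S$ be any resolution. By Lemma~\ref{general}, $T$ is of general type and
\begin{equation}\label{moves}
|K_T-\nu^*K_Y|\neq\emptyset,\qquad|\nu^*S|\neq\emptyset.
\end{equation}
Let $\sigma\colon T\to F$ be the morphism to the minimal model.

\medskip
{\bf Step 1.} We find a rational number $b\geq12$ and a decomposition
\[
L\sim_\bQ bS+D,\qquad D\geq0,\quad S\not\subset\Supp D,
\]
such that $\epsilon:=3/(b+1)$ satisfies (1) or (2) of Lemma~\ref{surface}.

If $K_F^2\geq16$, then the hypothesis gives such a decomposition, since $b\geq12$ implies $(1-\epsilon)^2K_F^2\geq(10/13)^2\cdot16>9$.

If $K_F^2\leq15$, we count sections as in \cite[Lemma~2.2]{JL}. For $m$ sufficiently divisible and all $i\geq0$, \eqref{moves} and $\nu^*R\geq0$ give
\[
h^0(S,(mL-iS)|_S)\leq h^0(T,\nu^*(mL-iS))\leq h^0(T,mK_T).
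\]
Subtracting one copy of $S$ at a time, we obtain
\begin{align*}
h^0(Y,mL-2000mS)&\geq h^0(Y,mL)-2000m\,h^0(T,mK_T)\\
&=(K_X^3-6000K_F^2)\frac{m^3}{6}+o(m^3).
\end{align*}
This is positive for large $m$. So we can take $b\geq2000$, and then $\epsilon\leq1/667$.

\medskip
{\bf Step 2.} We show that
\begin{equation}\label{compare}
\nu^*L\geq_\bQ\frac{b}{b+1}\,\sigma^*K_F.
\end{equation}
For a fiber of a fibration this is \cite[Corollary~2.3]{CCJ}; see also \cite[\S4]{Zha}. We argue directly by adjunction.

Put $S_X=\pi(S)$, and let $\rho\colon T\to\overline S$ be the induced morphism to the normalization of $S_X$. Let $H$ be the pullback of $K_X+S_X$ to $T$. Since $X$ is smooth outside a finite set, adjunction gives $H\sim_\bQ K_T+\Gamma$, where $\rho_*\Gamma$ is the conductor divisor and hence is effective. The $\bQ$-divisor
\[
\Gamma':=\Gamma+K_{T/F}\sim_\bQ H-\sigma^*K_F
\]
then satisfies $\rho_*\Gamma'\geq0$, and $-\Gamma'$ is $\rho$-nef. By the negativity lemma \cite[Lemma~3.39]{KM}, $\Gamma'\geq0$. On the other hand, $(1+\frac1b)K_X\sim_\bQ K_X+S_X+\frac1b\pi_*D$, and $\pi_*D$ is an effective $\bQ$-Cartier $\bQ$-divisor not containing $S_X$. Thus $(1+\frac1b)\nu^*L\geq_\bQ H\geq_\bQ\sigma^*K_F$, as required.

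\medskip
{\bf Step 3.} We lift sections.

Let $\mu\colon W\to Y$ be a log resolution of $S+D+R$. From now on $T$ is the strict transform of $S$, and $\nu=\mu|_T$. For $j=1,2$ put
\[
\Theta_j=\mu^*\Big(R+\frac jbD\Big),\qquad N_j=\mu^*(K_Y-jS)-\lfloor\Theta_j\rfloor.
\]
Then $T$ is not a component of $\Theta_j$, and
\begin{equation}\label{Nj}
N_j\sim_\bQ\Big(1-\frac jb\Big)\mu^*L+\{\Theta_j\}.
\end{equation}
By Theorem~\ref{KV}, $H^1(W,K_W+N_j)=0$. So the restriction map
\begin{equation}\label{lift}
H^0(W,K_W+T+N_j)\longrightarrow H^0(T,K_T+N_j|_T)
\end{equation}
is onto. By \eqref{compare} and \eqref{Nj},
\[
N_j|_T\geq_\bQ\frac{b-2}{b+1}\,\sigma^*K_F=(1-\epsilon)\sigma^*K_F.
\]
By \eqref{moves}, the divisor
\[
K_T-N_j|_T\sim(K_T-\nu^*K_Y)+j\nu^*S+\lfloor\Theta_j\rfloor|_T
\]
is linearly equivalent to an effective one. Lemma~\ref{surface} and Step~1 now show that the target of \eqref{lift} has dimension at least $2$.

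Finally, the divisor
\[
2K_W-(K_W+T+N_j)=K_{W/Y}+(j\mu^*S-T)+\lfloor\Theta_j\rfloor
\]
is effective, with coefficient $j-1$ along $T$. Hence $j=1$ gives two sections of $2K_W$ that are independent on $T$, and $j=2$ gives a nonzero section of $2K_W$ that vanishes on $T$. By Lemma~\ref{tankeev}, $d_2(Y)=d_2(W)\geq2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Both $\Vol$ and $d_2$ are birational invariants of smooth projective varieties. We may therefore work on a resolution $\pi\colon Y\to X_0$ of a minimal model of $X$. The $\bQ$-divisor $L=\pi^*K_{X_0}$ is nef, and $L^3>48^3>90000$. For each very general point $x\in Y$ outside the exceptional locus of $\pi$, Lemma~\ref{mult}(1) provides an effective $\bQ$-divisor
\[
\Delta_x\sim_\bQ\tfrac1{12}L\qquad\text{with}\qquad\mult_x\Delta_x>4.
\]

\medskip
{\bf Case 1.} For some such $x$, the set $\Nklt(\Delta_x)$ contains a surface $S$ through $x$.

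Then $\Delta_x\geq S$, so $L\geq_\bQ12S$, and Theorem~\ref{divisor} applies.

\medskip
{\bf Case 2.} For every such $x$, the set $\Nklt(\Delta_x)$ has dimension at most $1$ at $x$.

We may assume that $\Phi_{|2K_Y|}$ is not generically finite. As $K_Y-\frac16L$ is big, we can write $K_Y-\frac16L\sim_\bQ A+B$ with $A$ ample and $B\geq0$. Choose very general points $x\notin\Supp B$ and $y\notin\Supp(B+\Delta_x)$. We apply Corollary~\ref{point} with $N=K_Y$ to the two decompositions
\[
K_Y\sim_\bQ\big(A+\tfrac1{12}L\big)+B+\Delta_x,\qquad K_Y\sim_\bQ A+(B+\Delta_x)+\Delta_y.
\]
The first gives two sections of $2K_Y$ that are independent on a curve $C\subset\Nklt(\Delta_x)$. The second gives a nonzero section of $\OO_Y(2K_Y)\otimes\JJ(B+\Delta_x)$. This section vanishes on $C$, because $\JJ(B+\Delta_x)\subset\JJ(\Delta_x)$. By Lemma~\ref{tankeev}, $d_2(Y)\geq2$.
\end{proof}

\end{document}
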